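\documentclass[a4paper,aps,prd,nofootinbib,amsmath,amssymb,12pt]{revtex4-1}
\usepackage{hyperref}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mpl}{m_{\rm Pl}}

\begin{document}

\title{The Least Invisible Dilaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a light dark matter scalar which couples quadratically to matter through the Higgs portal, and whose mass is not destabilised by this coupling. The interaction is transmitted by one extra singlet, on which the dark matter mass depends periodically. The quadratic divergence that ties the coupling to the mass in the invisible dilaton model then only shifts a phase, and we prove that the mass stays bounded non-perturbatively. This yields the natural couplings of the quadratic twin mechanism without any copy of the standard model. For masses between $10^{-20}$ and $10^{-13}$ eV, misalignment production works with thermal effects included, and the coupling is $10^{11}$ to $10^{16}$ times that of the invisible dilaton for a 10 TeV cut-off. An exact identity between the oscillations of the Higgs field and the self-interaction energy shows that this is optimal up to a numerical factor, barring cancellations. A second, super-renormalisable, model exceeds the naturalness limit of the quadratic twin, although its vacuum is metastable and we give no production mechanism for it. Finally, the same identity limits the relative oscillations of the electroweak scale to about $10^{-25}$ in our halo for any Higgs-portal condensate free of cancellations. Invisibility to atomic clocks is therefore a property of the whole class.
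\end{abstract}

\maketitle

\section{Introduction}

The nature of dark matter (DM) is unknown. One of the simplest candidates is a light scalar field which starts away from the minimum of its potential and later oscillates around it \cite{misalignment,Hui}. If this field couples to the Standard Model (SM), particle masses oscillate and the equivalence principle is violated \cite{Arvanitaki,Hees}. Couplings quadratic in the field are of particular interest because they mediate no tree-level force in vacuum \cite{Hees,Banerjee,Bouley}.

Their drawback is that they correct the scalar mass at first order. The invisible dilaton of Brax, Burrage, Cembranos and Valageas \cite{Brax} takes its entire potential from this correction. The field controls the $\mu$ term of the Higgs potential, the Higgs loop generates $V=-g\Lambda_c^2\mu^2(\phi)$, and the linear coupling vanishes at the minimum. Here $\Lambda_c$ is the cut-off and $g\sim1/32\pi^2$. Fermion masses vary as $m_\psi(1-\phi^2/2\Lambda_f^2)$, with
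\be
\left.\frac{1}{\Lambda_f^2}\right|_{\rm inv}=\frac{m_\phi^2}{g\,m_h^2\Lambda_c^2}\,,
\label{old}
\ee
where $m_\phi$ and $m_h$ are the dilaton and Higgs masses. The model is radiatively stable and escapes all local tests. Thermal effects, and a possible detection inside DM clumps, were left open in Ref.~\cite{Brax}.

Much larger natural couplings have been obtained by replicating the SM. One can use $N$ copies related by a $\mathbb{Z}_N$ symmetry \cite{Hook,Brzeminski,Banerjee}. The most economical construction that we know of is the quadratic twin of Delaunay, Geller, Heller-Algazi, Perez and Springmann \cite{twin}, where one mirror copy cancels the first-order correction. It requires a decay constant $f\gtrsim\Lambda_c$. It also leaves the thermal mass unprotected, as the mirror sector must not be reheated.

In this work we show that no copy of the SM is needed. If the DM communicates with the Higgs field through a singlet $s$, the dangerous correction is a tadpole which displaces $s$ by a large amount. When the DM mass is periodic in $s$, this displacement is harmless and the coupling survives. We follow this model through inflation and the radiation era. We also give a second model, in which the tadpole is relaxed to zero and the analogue of $f$ can lie far below the cut-off. As in Ref.~\cite{Brax}, we call the DM field a dilaton because it couples to particles in proportion to their masses.

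Several ingredients are borrowed. The linear portal for $s$ is that of Piazza and Pospelov \cite{Piazza}, whose cosmology was worked out in Ref.~\cite{Batell}. Scalar mediators for quadratic couplings were considered in Ref.~\cite{Bauer}. Softly broken periodic shift symmetries are familiar from Abbott's model and the relaxion \cite{Abbott,GKR}. Our second model adapts the sliding singlet \cite{Witten}, together with an exchange symmetry like that of Ref.~\cite{twin} acting on the DM alone.

Once the mass is protected, the coupling is limited by the self-interaction that it induces. This was pointed out by Aghaie and Li for the quartic coupling generated by fermion loops \cite{Aghaie}. For the Higgs portal we turn this observation into an identity, valid for any number of fields and any potential.

Section~\ref{sec:model} contains the models, their radiative stability and the upper limit on the coupling. Section~\ref{sec:cosmo} treats the cosmology. We turn to the equivalence principle in section~\ref{sec:EP}, and to clocks and clumps in section~\ref{sec:pheno}. We conclude in section~\ref{sec:concl}.

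\section{Scalar-dependent $\mu$-term and dilaton mass}
\label{sec:model}

\subsection{The low energy action}

Following Ref.~\cite{Brax}, we represent the SM by a real Higgs field $h$ and a fermion $\psi$. In the full SM, $h^2/2$ stands for $H^\dagger H$. We add the dilaton $\phi$ and a real singlet $s$,
\begin{align}
{\cal L}={}&-\frac12(\partial\phi)^2-\frac12(\partial s)^2-\frac12(\partial h)^2+\frac{\mu^2(s)}{2}h^2-\frac\lambda4h^4\nonumber\\
&-\frac{M_0^2}{2}s^2+Js-\frac{m^2(s)}{2}\phi^2-i\bar\psi\slashed\partial\psi-\lambda_\psi h\bar\psi\psi\,,
\label{lag}
\end{align}
where
\be
\mu^2(s)=\mu_0^2+As\,,\qquad m^2(s)=m_0^2\left(1+\kappa\cos\frac sF\right),\qquad 0<\kappa<1\,.
\ee
We take $A>0$ and $F\ge\Lambda_c$, and we use $\kappa=1/2$ in all estimates. Gravity is treated classically.

The parity $\phi\to-\phi$ is exact, so the dilaton is stable and has no linear coupling. The shift symmetry of $\phi$ is broken only by $m_0^2$. The symmetry $s\to s+2\pi F$ is broken only by the dimensionful couplings $A$, $J$ and $M_0^2$.

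\subsection{The Higgs phase}

Completing the squares, the potential becomes, up to a constant,
\be
V=\frac\lambda4\left(h^2-\frac{\mu^2(s)}{\lambda}\right)^2+\frac{M^2}{2}(s-\bar s)^2+\frac{m^2(s)}{2}\phi^2\,,
\label{pot}
\ee
with
\be
M^2=M_0^2-\frac{A^2}{2\lambda}\,,\qquad \bar s=\frac1{M^2}\left(J+\frac{A\mu_0^2}{2\lambda}\right).
\ee
We assume $M^2>0$ and $\mu^2(\bar s)=\lambda v^2>0$. Each term of Eq.~(\ref{pot}) is then non-negative, so $(h,s,\phi)=(v,\bar s,0)$ is the global minimum. We use $v=246$ GeV and $m_h=\sqrt{2\lambda}\,v=125$ GeV, and work in the regime $m_\phi\ll M\ll m_h$. It is convenient to trade $A$ for
\be
\Delta=\frac{A^2}{2\lambda M^2}=\frac{\partial\ln M^2}{\partial\ln\lambda}\,.
\ee
There is no cancellation in $M^2$ when $\Delta\lesssim1$.

The dilaton feels $\bar s$ only through the phase $\vartheta=\bar s/F$. Its mass and the logarithmic slope of $m^2(s)$ are
\be
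m_\phi^2=m_0^2(1+\kappa\cos\vartheta)\,,\qquad
\gamma\equiv F\,\partial_s\ln m^2\big|_{\bar s}=-\frac{\kappa\sin\vartheta}{1+\kappa\cos\vartheta}\,.
\ee
For $\kappa=1/2$, the squared mass varies by only a factor of three over all phases. Moreover $|\gamma|\ge1/6$ whenever $|\sin\vartheta|\ge1/2$, which covers two thirds of the circle.

\subsection{Radiative corrections}

We start with a bound which does not rely on perturbation theory. Consider a periodic volume ${\cal V}$ and any regularisation that preserves the canonical commutators of $\phi$. The dilaton enters the Hamiltonian $\hat H$ only through $\frac12\int[\pi_\phi^2+(\nabla\phi)^2+m^2(s)\phi^2]$. Its zero modes $\Phi={\cal V}^{-1/2}\int\phi$ and $\Pi={\cal V}^{-1/2}\int\pi_\phi$ therefore obey
\be
[\hat H,\Phi]=-i\Pi\,,\qquad[\Phi,[\hat H,\Phi]]=1\,,\qquad[\Pi,[\hat H,\Pi]]=\frac1{\cal V}\int m^2(s)\,.
\ee
We take vacuum expectation values and insert the exact eigenstates $|n\rangle$, with excitation energies $E_n$. In terms of the weights $w_n=2E_n|\langle n|\Phi|0\rangle|^2\ge0$, this gives two standard spectral sum rules,
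\be
\sum_nw_n=1\,,\qquad\sum_nw_nE_n^2=\langle m^2(s)\rangle\,.
\label{spectral}
\ee
For a polynomial portal, the right-hand side of the second one would contain $\langle h^2\rangle$ and diverge quadratically. Here $m^2(s)$ is a bounded operator. The lightest state created by $\phi$ thus satisfies
\be
m_{\phi,\rm exact}^2\le(1+\kappa)\,m_0^2\,.
\label{exact}
\ee
This holds for any cut-off, and for any interactions of $s$ and the SM with heavier fields, provided that they do not involve $\phi$. At finite temperature the weights of the transitions are multiplied by positive differences of Boltzmann factors and the sum rules are unchanged. The thermal mass, defined by the second moment, obeys the same bound.

We must also check that the coupling is stable. SM loops depend on $s$ only through $\mu^2(s)$. As $\mu^2$ has dimension two, the $s$-dependent divergences are proportional to $\mu^2$, $\mu^4$ and $\mu^2h^2$ at every order. They renormalise $J$, $M_0^2$, $A$ and $\mu_0^2$, and the corrections to $M_0^2$ and $A$ are only logarithmic \cite{Piazza}. In particular $\delta M^2$ is $A^2$ times a logarithmic loop factor, which is natural for $\Delta\lesssim1$. We use the tree-level relations with renormalised parameters from now on.

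The quadratic divergence $-g\Lambda_c^2\mu^2(s)$ shifts $J$ by $g\Lambda_c^2A$. This moves $\mu^2(\bar s)$ by $2\lambda\Delta g\Lambda_c^2$, which does not exceed the usual correction to the Higgs mass. It also moves the phase by
\be
\delta\vartheta=\frac{g\Lambda_c^2A}{M^2F}=\sqrt\Delta\,\frac{m_h}{v}\,\frac{g\Lambda_c^2}{MF}\,.
\label{phase}
\ee
The usual naturalness estimate amounts to writing $\delta m_\phi^2=\gamma m_\phi^2\delta\vartheta$ and requiring $|\gamma\delta\vartheta|\lesssim1$. We work instead at $\delta\vartheta\gg1$, where this linearisation fails. The phase is then very sensitive to the parameters, but it need not be adjusted. Every phase gives a light dilaton, and most phases give an unsuppressed $\gamma$.

The leading loops of $s$ and $\phi$ add $(\Lambda_c^2/32\pi^2)(\partial_s^2V+\partial_\phi^2V)$ to the potential. They give
\be
\frac{\delta\kappa}{\kappa}=-\frac{\Lambda_c^2}{32\pi^2F^2}\,,\qquad
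\frac{|\delta M^2|}{M^2}\le\frac{\Lambda_c^2}{32\pi^2F^2}\,\frac{\kappa m_0^2}{M^2}\,,
\ee
which are both below one percent. Higher loops, including those that link $m^2(s)$ vertices to the SM, carry further powers of $\Lambda_c/4\pi F$, $m_0/F$ or $A/F$.

\subsection{The coupling to matter}

Let us write $s=\bar s+\sigma$ and integrate out the Higgs field, $h^2=\mu^2(s)/\lambda$. The fermion masses become $m_\psi(1+\beta\sigma/\mpl)$, where $\mpl$ is the reduced Planck mass and
\be
\beta=\frac{A\,\mpl}{m_h^2}=\sqrt\Delta\,\frac{M\mpl}{m_hv}\simeq7.9\times10^{-8}\sqrt\Delta\,\frac{M}{10^{-12}\,{\rm eV}}\,.
\label{beta}
\ee
For $|\sigma|\ll F$ the singlet obeys
\be
(\Box-M^2)\sigma=\frac{\gamma m_\phi^2}{2F}\phi^2+\frac{\beta}{\mpl}m_\psi\bar\psi\psi\,.
\ee
At frequencies and momenta below $M$, the dilaton induces $\sigma=-\gamma m_\phi^2\phi^2/2M^2F$. This is consistent with $|\sigma|\ll F$ when the DM density satisfies $\rho\ll M^2F^2$. We obtain
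\be
m_\psi(\phi)=m_\psi\left(1-\frac{\phi^2}{2\Lambda_f^2}\right),\qquad
V(\phi)=\frac{m_\phi^2}{2}\phi^2-\frac{m_\phi^2}{8f_{\rm eff}^2}\phi^4\,,
\label{eft}
\ee
where
\be
\frac1{|\Lambda_f^2|}=\frac{\sqrt\Delta\,m_\phi}{m_hv\,f_{\rm eff}}\,,\qquad f_{\rm eff}=\frac{MF}{|\gamma|m_\phi}\,.
\label{new}
\ee
The sign of $1/\Lambda_f^2$ is that of $\gamma$. The cut-off has dropped out, and the coupling exceeds Eq.~(\ref{old}) by the factor
\be
{\cal R}=|\gamma|\,\delta\vartheta\,.
\label{gain}
\ee

The mechanism works for other operators too, which allows a direct comparison with the quadratic twin. For a coupling to the electron mass, Ref.~\cite{twin} finds $\delta m_\phi^2=m_e^2f^2\Lambda_c^2/16\pi^2\Lambda_f^4$ in our notation. Its natural region is therefore
\be
\frac1{|\Lambda_f^2|}\lesssim\frac{4\pi m_\phi}{m_e\Lambda_cf}\,,\qquad f\gtrsim\Lambda_c\,.
\label{twinbound}
\ee
Suppose that our singlet couples only to the electron, through $m_e(1+\beta\sigma/\mpl)$. The tadpole again shifts the phase, and the same loop estimate gives $\delta M^2=\beta^2m_e^2\Lambda_c^2/16\pi^2\mpl^2$. Imposing $\delta M^2\lesssim M^2$ in $1/|\Lambda_f^2|=\beta|\gamma|m_\phi^2/\mpl M^2F$ yields Eq.~(\ref{twinbound}) with $f$ replaced by $f_{\rm eff}$. Taking $M\ge5m_\phi$ and $|\gamma|=1/2$, any $f_{\rm eff}\ge10\Lambda_c$ is available. In this range one real scalar does the work of the whole mirror sector.

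\subsection{A model with $f_{\rm eff}$ below the cut-off}
\label{sec:slide}

The restriction $f_{\rm eff}\gtrsim\Lambda_c$ can be lifted as well. We replace the periodic mass by two dilatons $\phi_{1,2}$ and a second singlet $\chi$, all canonically normalised, with
\begin{align}
V&=\left[\frac\lambda4h^4-\frac{\mu^2}{2}h^2+W(\mu^2)\right]
+\left[\frac{M_s^2}{2}s^2+\frac{m_\phi^2}{2}(\phi_1^2+\phi_2^2)+\frac a2s(\phi_1^2-\phi_2^2)\right],\nonumber\\
\mu^2&=\mu_0^2+As+B\chi\,,\qquad B\ll A\,.
\end{align}
Here $W$ is a quadratic polynomial with $b\equiv W''-1/2\lambda>0$. The first bracket is invariant under shifts of $s$ and $\chi$ at fixed $\mu^2$. The second is invariant under shifts of $\chi$, and under the exchange $s\to-s$, $\phi_1\leftrightarrow\phi_2$.

Let ${\cal O}=W'(\mu^2)-h^2/2$. In the vacuum, the field equations of $\chi$ and $s$ give, to all orders,
\be
B\langle{\cal O}\rangle=0\,,\qquad M_s^2\langle s\rangle=-A\langle{\cal O}\rangle-\frac a2\langle\phi_1^2-\phi_2^2\rangle\,.
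\ee
The first equation removes the SM tadpole from the second. At $\langle s\rangle=0$, the last term vanishes by the exchange symmetry unless an odd number of operators $A{\cal O}$ is inserted. As $\langle{\cal O}\rangle=0$, at least three insertions are needed. The residual tadpole is thus of order $a^4A^3$, and it has no overall divergence by power counting.

Every irreducible correction to the dilaton masses contains at least two factors of $a$, which has dimension one. The only overall divergence is therefore the one-loop logarithm,
\be
\delta m_\phi^2=-\frac{a^2}{16\pi^2}\ln\frac{\Lambda_c^2}{M^2}\,,\qquad M^2=M_s^2+bA^2\,.
\ee
The correction to $M_s^2$ is of the same size.

For momenta $\sqrt bB\ll q\ll M$, the field $\chi$ does not respond and $s$ can be integrated out. We recover Eq.~(\ref{eft}) and the first of Eqs.~(\ref{new}), with opposite signs of $1/\Lambda_f^2$ for the two dilatons and with $f_{\rm eff}=m_\phi M/|a|$. The condition $|\delta m_\phi^2|\lesssim m_\phi^2$ now reads
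\be
f_{\rm eff}\gtrsim\frac{M}{4\pi}\left(\ln\frac{\Lambda_c^2}{M^2}\right)^{1/2}.
\label{slide}
\ee
The lower limit $\Lambda_c$ in Eq.~(\ref{twinbound}) has been replaced by the mass of a light singlet. The cancellation of the tadpole does not depend on which SM operator multiplies $As+B\chi$, so this also applies to the electron coupling. For example, $m_\phi=10^{-6}$ eV and $f_{\rm eff}=1$ GeV give a natural coupling $10^4$ times above the twin limit for $\Lambda_c=10$ TeV. The quartic term then carries less than $10^{-12}$ of the energy in the local halo.

This model is less complete than the first one. Its vacuum is metastable, although the tunnelling action, of order $f_{\rm eff}^2/m_\phi^2$ \cite{Fubini}, is very large. Fifth-force limits on $s$ restrict $\Delta$ for some values of $M$ \cite{Piazza,Batell}. We have also not found a production mechanism for it. Sections~\ref{sec:cosmo} and~\ref{sec:EP} concern the model (\ref{lag}) only.

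\subsection{The largest possible coupling}

Consider now any number of scalars interacting with the Higgs field through an arbitrary potential, with a vacuum at $h=v$. A homogeneous classical condensate is a periodic solution of the field equations. It has period $\tau$, energy density $\rho={\cal H}(p,q)$ and number density $n=(2\pi)^{-1}\oint p\,dq$, where $q$ collects all the fields.

We vary the Higgs self-coupling at fixed $v$ by adding $\frac14d\lambda\,(h^2-v^2)^2$ to the potential. The position and energy of the vacuum do not change. For neighbouring closed orbits, Hamilton's equations give
\be
2\pi\,dn=\oint\left(\dot q\,\delta p-\dot p\,\delta q\right)dt=\tau\left(d\rho-\langle\partial_\lambda{\cal H}\rangle\,d\lambda\right),
\ee
where the brackets now denote a time average. This is the classical Feynman--Hellmann relation. Let $\delta_v=(h^2-v^2)/2v^2$, which is the relative shift of the electroweak scale when small. Since $\partial_\lambda{\cal H}=v^4\delta_v^2$, we find the exact identity
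\be
\langle\delta_v^2\rangle=\frac{2}{m_h^2v^2}\left.\frac{\partial\rho}{\partial\ln\lambda}\right|_n .
\label{identity}
\ee

If the DM has no linear coupling, its normal mode has no $h$ component and $m_\phi$ is independent of $\lambda$. Only the self-interaction energy $\rho_{\rm int}=\rho-m_\phi n$ then contributes, and
\be
\langle\delta_v^2\rangle=\frac{2\Delta_*\,\xi\,\rho}{m_h^2v^2}\,,\qquad
\xi=\frac{|\rho_{\rm int}|}{\rho}\,,\qquad
\Delta_*=\left|\frac{\partial\ln|\rho_{\rm int}|}{\partial\ln\lambda}\right|_n .
\label{identity2}
\ee
A value $\Delta_*\gg1$ means that Higgs exchange is cancelled by other contributions to one part in $\Delta_*$. We call a model free of cancellations when $\Delta_*\lesssim1$.

For a quadratic coupling, $\delta_v=-\phi^2/2\Lambda_f^2$. Nearly harmonic oscillations have $\langle\phi^4\rangle=3\rho^2/2m_\phi^4$, so that
\be
\frac1{|\Lambda_f^2|}=\frac{4m_\phi^2}{m_hv}\sqrt{\frac{\Delta_*\xi}{3\rho}}\,.
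\label{ceiling}
\ee
Suppose that a model is free of cancellations, and that its coupling stays quadratic and its oscillations nearly harmonic up to a density $\rho_{\rm max}$. Then $1/|\Lambda_f^2|$ is at most of order $m_\phi^2/m_hv\sqrt{\rho_{\rm max}}$, however the mass is protected.

In the model (\ref{lag}), Eq.~(\ref{eft}) gives
\be
\xi=\frac{3\gamma^2\rho}{16M^2F^2}\,,\qquad\Delta_*=\Delta\,,
\ee
and Eq.~(\ref{ceiling}) reproduces Eq.~(\ref{new}). Radiative stability allows $\Delta=1$ with $MF$ equal to a fixed multiple of $\sqrt{\rho_{\rm max}}$, provided that $\sqrt{\rho_{\rm max}}\gg m_\phi\Lambda_c$. The limit is then attained up to a numerical factor.

\section{Cosmological Evolution}
\label{sec:cosmo}

For misalignment production, $\rho_{\rm max}$ is the initial density $\rho_{\rm in}=m_\phi^2\phi_{\rm in}^2/2$. We now show that the model (\ref{lag}) has a consistent history when
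\be
100\,m_\phi\le M\le10^{-11}\,{\rm eV}\,,\qquad\epsilon\equiv\frac{\rho_{\rm in}}{M^2F^2}\ll1\,.
\label{range}
\ee
We repeatedly use $\kappa m_0^2\le m_\phi^2$ and $0<m^2(s)\le3m_\phi^2$, which hold for all $s$ and $\vartheta$.

\subsection{Inflation}

As in Ref.~\cite{Batell}, we assume a long period of inflation with $M\ll H_{\rm inf}\ll v$. In terms of the number of e-folds $N$, the slow-roll equations are
\be
3H_{\rm inf}^2\frac{d\sigma}{dN}=-M^2\sigma-\frac{\phi^2}{2}\partial_sm^2\,,\qquad
3H_{\rm inf}^2\frac{d\phi}{dN}=-m^2(s)\phi\,.
\ee
The restoring force on $\sigma$ is only stronger if $\mu^2(s)<0$ initially. For $\phi\simeq\phi_{\rm in}$, the force due to the dilaton is at most $\epsilon M^2F$. An initial displacement $\sigma_0$ therefore relaxes as
\be
|\sigma|\le|\sigma_0|\,e^{-M^2N/3H_{\rm inf}^2}+\epsilon F\,.
\ee
A generic displacement is $\sigma_0\sim F\delta\vartheta$, which is less than $10^{18}F$ for the parameters used below. It is erased after $N\simeq150H_{\rm inf}^2/M^2$ e-folds. Meanwhile $\ln|\phi|$ decreases by at most $150m_\phi^2/M^2\le0.015$. The singlet thus finds its minimum while the dilaton stays misaligned.

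For example, $H_{\rm inf}=10^{-3}$ eV and $M=10^{-12}$ eV require $N\sim10^{20}$. For $\Lambda_c=10$ TeV, the initial singlet energy $\lambda\Delta(g\Lambda_c^2)^2$ is then below $10^{-3}$ of the inflaton energy. Quantum fluctuations carry an energy of order $H_{\rm inf}^4\ll\rho_{\rm in}$, and isocurvature perturbations, of order $H_{\rm inf}/\phi_{\rm in}$, are negligible. The price is a very long inflation and a super-Planckian excursion of $s$, as in relaxion models \cite{GKR}.

\subsection{Post-inflation evolution}

After reheating, the thermal free energy density $f_T$ of the plasma depends on $\mu^2$ and pushes the singlet. We approximate the radiation era by $H=1/2t$. The thermally induced part of $\sigma$ then obeys
\be
\ddot\sigma_T+\frac3{2t}\dot\sigma_T+M^2\sigma_T=-3\beta\mpl H^2\Sigma\,,\qquad
\Sigma=\frac{m_h^2}{\rho_{\rm rad}}\frac{\partial f_T}{\partial\mu^2}\,.
\label{kick}
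\ee
Thermal corrections to $M^2$ are sizeable only around and above the electroweak temperature, where $H\gg M$, and can be dropped.

The function $\Sigma$ falls as $m_h^2/T^2$ at high temperature and has a bump at each mass threshold. Its effect is the familiar kick of scalar-tensor theories \cite{Damour}. We need only the integral over the radiation era, $K=3\int|\Sigma|\,dN$. Each species contributes roughly its share of the relativistic degrees of freedom, so $K$ is of order a few. We prove in the appendix that, for any profile $\Sigma$,
\be
|\sigma_T(t)|\le C\,K\beta\mpl\,(Mt)^{-3/4}\,,\qquad C=\frac{2^{3/4}\,\Gamma(5/4)}{\sqrt\pi}\simeq0.86\,.
\label{envelope}
\ee

A free dilaton follows $\phi=\phi_{\rm in}\Gamma(5/4)(2/m_\phi t)^{1/4}J_{1/4}(m_\phi t)$, whose late-time amplitude is $C\phi_{\rm in}(m_\phi t)^{-3/4}$. Its present mean density is therefore $C^2\rho_{\rm in}(2H_0\sqrt{\Omega_r}/m_\phi)^{3/2}$. With $H_0\sqrt{\Omega_r}=1.4\times10^{-35}$ eV, the observed value $9.7\times10^{-12}\,{\rm eV}^4$ requires
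\be
\rho_{\rm in}\simeq9\times10^{10}\,m_{20}^{3/2}\ {\rm eV}^4\,,\qquad\phi_{\rm in}\simeq4\times10^{16}\,m_{20}^{-1/4}\ {\rm GeV}\,,
\label{rhoin}
\ee
where $m_{20}=m_\phi/10^{-20}\,{\rm eV}$. Comparing the two amplitudes bounds the singlet abundance,
\be
\frac{\Omega_s}{\Omega_\phi}\le r_s\equiv\left(\frac{K\beta\mpl}{\phi_{\rm in}}\right)^2\sqrt{\frac{M}{m_\phi}}
\simeq2\times10^{-7}K^2\Delta\left(\frac M{10^{-12}\,{\rm eV}}\right)^{5/2}.
\ee
This is small throughout the range (\ref{range}).

It remains to justify treating the dilaton as free. Equation (\ref{envelope}) can be rewritten as
\be
\frac{|\sigma_T|}{F}\le C\sqrt{2\epsilon r_s}\,(m_\phi t)^{-3/4}\,.
\ee
The singlet may cross many periods at early times, but only while $m_\phi t\lesssim(\epsilon r_s)^{2/3}\ll1$. The dilaton is still frozen then, because $m^2(s)\le3m_\phi^2$ wherever $s$ goes. When it starts to move we have $|\sigma_T|\ll F$, and the remaining modulation has a frequency $M$ far above the resonance at $2m_\phi$. The rest of $\sigma$ follows $\phi^2$ adiabatically, so Eq.~(\ref{eft}) applies. Its quartic term shifts the frequency and amplifies inhomogeneities at a rate of at most order $m_\phi\xi\lesssim\epsilon\,m_\phi(m_\phi t)^{-3/2}$. The time integral of this rate from $m_\phi t\sim1$ is of order $\epsilon$, so the dilaton behaves as ordinary misalignment DM.

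As a benchmark we take $\Delta=1$, $|\gamma|=1/2$, $\epsilon=10^{-2}$ and $g=1/32\pi^2$. Then $MF\simeq3\times10^6m_{20}^{3/4}\,{\rm eV}^2$, so that $F\gtrsim3\times10^8$ GeV for $m_{20}\ge1$. Equation (\ref{gain}) gives
\be
{\cal R}\simeq3\times10^{16}\left(\frac{\Lambda_c}{10\,{\rm TeV}}\right)^2m_{20}^{-3/4}\,.
\ee
At the upper end of our range, $m_\phi=10^{-13}$ eV, the gain is still $10^{11}$.

\subsection{Thermalisation}

The plasma produces singlets through their mixing with the Higgs field. The mixing angle is $\theta=Av/m_h^2=\sqrt\Delta\,M/m_h\lesssim10^{-22}$. On dimensional grounds the rate is $\Gamma\lesssim\theta^2T$, which gives $\Gamma/H\lesssim\theta^2\mpl/T<10^{-16}$ for all $T$ above 1 eV. Dilatons are produced only through the singlet, at an even lower rate. Neither field thermalises.

\section{Violation of the equivalence principle}
\label{sec:EP}

Unlike the dilaton, the singlet mediates a force in vacuum, and we must check that this force is allowed. A body of mass $m_i$ couples to it with strength $\beta Q_i$, where $Q_i=\partial\ln m_i/\partial\ln v<1$. Inside the Earth, $|\sigma|/F\le\sqrt\Delta\,\rho_\oplus/m_hvMF\lesssim10^{-9}$ for our benchmark, so the linear theory applies.

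Relative to its Newtonian value, the Yukawa force of a shell of radius $r'$ at a distance $r>r'$ from its centre carries the factor
\be
\frac{\sinh Mr'}{Mr'}(1+Mr)e^{-Mr}\le\frac{r}{R_\oplus}e^{-Mz}\,,\qquad z=r-R_\oplus\,.
\ee
Here we used $r'\le R_\oplus$, and the fact that $\sinh x/x$ is increasing and bounded by $e^x/(1+x)$. The E\"otv\"os parameter of two bodies at altitude $z$ is then bounded by
\be
\eta_{12}\le2\beta^2Q_\oplus|Q_1-Q_2|\,\frac r{R_\oplus}e^{-Mz}\,.
\ee
As $\beta\propto M$, the right-hand side is largest at $M=2/z$. For MICROSCOPE, $z=710$ km and $|Q_{\rm Ti}-Q_{\rm Pt}|\simeq3\times10^{-3}$ \cite{Brax}. For every $M$ we obtain
\be
\eta_{\rm Ti-Pt}\lesssim2\times10^{-18}\,\Delta\,,
\ee
three orders of magnitude below the experimental limit of $5\times10^{-15}$ \cite{MICROSCOPE}.

In the halo, the dilaton acquires an effective linear coupling $\mpl\phi_0/|\Lambda_f^2|$ \cite{Brax,Hees}, where $\phi_0=\sqrt{2\rho_0}/m_\phi$ and $\rho_0=0.4\,{\rm GeV/cm^3}$. For our benchmark this is $3\times10^{-25}m_{20}^{1/4}$, and the corresponding force is negligible.

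\section{Further Phenomenology}
\label{sec:pheno}

\subsection{Atomic clocks}

The electroweak scale oscillates at frequency $2m_\phi$ with relative amplitude $\rho_0/2m_\phi^2|\Lambda_f^2|$. This is $8\times10^{-36}m_{20}^{-3/4}$ for our benchmark, against $3\times10^{-52}$ for the coupling (\ref{old}) with $\Lambda_c=10$ TeV. The relic singlets add a line at frequency $M$, with amplitude at most about $10^{-25}\sqrt{\Delta r_s}$. This second line can be the stronger one, but neither is observable.

The identity (\ref{identity}) shows that this outcome is general. For any Higgs-portal condensate, coupled linearly or not,
\be
\langle\delta_v^2\rangle^{1/2}=8\times10^{-26}\left(\frac\rho{\rho_0}\right)^{1/2}
\left(\left.\frac{\partial\ln\rho}{\partial\ln\lambda}\right|_n\right)^{1/2}.
\label{universal}
\ee
The last factor is at most of order one in the absence of cancellations. If the coupling has been quadratic since the onset of misalignment oscillations, then $\xi\lesssim\rho_0/\rho_{\rm in}$ today. The limit then tightens to $5\times10^{-34}\sqrt{\Delta_*}\,m_{20}^{-3/4}$. Models with $N\ge3$ copies of the SM can escape these limits, because their symmetry enforces the cancellation \cite{Hook,Brzeminski}.

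\subsection{Dark matter clumps}

Reference~\cite{Brax} suggested that the dilaton could become visible inside a dense clump. Equation (\ref{universal}) applies locally to any clump much larger than the Compton wavelengths of the fields. A signal $\delta_v\sim10^{-18}$, at the level of the best optical clocks, requires
\be
\rho\gtrsim10^{14}\rho_0
\ee
in every Higgs-portal model free of cancellations. This necessary condition does not depend on the mass, the cut-off or the formation history of the clump.

\section{Conclusion}
\label{sec:concl}

Radiative stability does not force a quadratically coupled dilaton to obey the relation (\ref{old}), and escaping it does not require a mirror sector. One singlet with a periodic coupling bounds the dilaton mass non-perturbatively, at zero and at finite temperature. The resulting model has a stable vacuum and a consistent misalignment history for masses between $10^{-20}$ and $10^{-13}$ eV. Its coupling is up to sixteen orders of magnitude larger than that of the invisible dilaton at a 10 TeV cut-off, and it reaches the general limit (\ref{ceiling}) up to a numerical factor. A sliding singlet goes further and removes the lower limit $f\gtrsim\Lambda_c$ of the quadratic twin.

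These results do not make the dilaton observable. Equation (\ref{universal}) shows that no Higgs-portal condensate at the halo density can be seen by present clocks without a large cancellation. We have also left the electroweak hierarchy problem untouched. The cosmology of heavier dilatons, which can start to oscillate while the plasma still moves the singlet across its periods, remains open. So does the production of DM in the model of section~\ref{sec:slide}.

\appendix
\section{The thermal displacement of the singlet}

The homogeneous solutions of Eq.~(\ref{kick}) are $t^{-1/4}J_{1/4}(Mt)$ and $t^{-1/4}Y_{1/4}(Mt)$, with Wronskian $2/\pi t^{3/2}$. The retarded Green function is
\be
G(t,t')=\frac\pi2\,t'^{5/4}t^{-1/4}\left[J_{1/4}(Mt')Y_{1/4}(Mt)-Y_{1/4}(Mt')J_{1/4}(Mt)\right].
\ee
By the Cauchy--Schwarz inequality, the bracket is bounded by ${\cal M}(Mt'){\cal M}(Mt)$, where ${\cal M}=(J_{1/4}^2+Y_{1/4}^2)^{1/2}$. Hankel's integral representation gives
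\be
{\cal M}(x)=\sqrt{\frac2{\pi x}}\,\frac1{\Gamma(3/4)}\left|\int_0^\infty e^{-u}u^{-1/4}\left(1+\frac{iu}{2x}\right)^{-1/4}du\right|.
\ee
We use in turn $|1+iu/2x|\ge1$ and $|1+iu/2x|\ge u/2x$. Together with $\Gamma(1/4)\Gamma(3/4)=\sqrt2\,\pi$, these give
\be
{\cal M}(x)\le\sqrt{\frac2{\pi x}}\,,\qquad x^{1/4}{\cal M}(x)\le\frac{2^{1/4}\Gamma(1/4)}{\pi}\,.
\label{hankel}
\ee
The source in Eq.~(\ref{kick}) is $-3\beta\mpl\Sigma/4t'^2$, and $dt'=2t'dN$. For a field starting at rest at $\sigma_T=0$, we find
\be
|\sigma_T(t)|\le\frac{3\pi}{4}\beta\mpl\,(Mt)^{-1/4}{\cal M}(Mt)\int(Mt')^{1/4}{\cal M}(Mt')\,|\Sigma|\,dN\,.
\ee
Applying the first inequality of (\ref{hankel}) outside the integral and the second one inside gives Eq.~(\ref{envelope}).

\end{document}
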